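# A short proof of Hamidoune's theorem on 2-atoms in abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Hamidoune's structure theorem for 2-atoms directly from the definition of an atom. The proof takes about a page, treats finite and infinite groups together, and uses no outside result. It also shows that a 2-atom of size $k$ that is not a coset forces $\kappa_2(S)-|S|\ge k(k-3)/2$, and this bound is sharp for every $k$.

## 1. The theorem and its history

Let $G$ be an abelian group and let $S\subseteq G$ be finite, with $0\in S$. Call a finite set $X\subseteq G$ *admissible* if $|X|\ge2$ and $|G\setminus(S+X)|\ge2$. Throughout, $S$ is *2-separable*, meaning that an admissible set exists. Put

$$f(X)=|S+X|-|X|,\qquad \kappa_2(S)=\min_{X\text{ admissible}}f(X),\qquad \mu=\kappa_2(S)-|S|.$$

A *2-atom* is an admissible set of least cardinality among those attaining this minimum. Translates of 2-atoms are 2-atoms.

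**Theorem 1 (Hamidoune [1, Section 8]).** *Suppose that $\mu\le0$, and that $|S|\ne|G|-6$ if $\mu=0$. Then every 2-atom containing $0$ is a subgroup or has exactly two elements.*

This is the main structure theorem of [1], on which Hamidoune based his later work on Kemperman's critical pair theory (see [4]). The statement in [1] also assumes that $S$ generates $G$. We do not need that assumption.

### Previous proofs

Hamidoune proved the case $\mu\le-1$ in [2] and the case of finite $G$ in [3]. The shortest earlier proof of the full statement that I know is the one in [1], which is cited in [4] as the short proof. For a 2-atom $A$, it uses:

- two intersection theorems, one for fragments and one for fragments of the reverse graph;
- the structure theorem for 1-atoms;
- a preliminary bound on the size of aperiodic 2-atoms;
- a case analysis of a 2-atom *of $A$*, to estimate $\kappa_2(A)$;
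- a decomposition of $S$ modulo $\langle A\rangle$, to reduce to the case $\langle A\rangle=G$.

Hamidoune's later simplified proof [5] covers only $\mu\le-1$. It is inductive, and still uses 1-atoms, an atom of $A$ and a coset decomposition.

In groups of prime order, Hamidoune and Rødseth [6] gave a proof using Davenport's transform. Serra and Zémor [7] treated arbitrary $\mu$ in these groups, when $|S|<|G|-\binom{\mu+4}{2}$, by bounding all the layers $(S+iA)\setminus(S+(i-1)A)$; see also [8]. Hamidoune, Serra and Zémor [9] extended this to finite abelian groups for $\mu\le4$. Their proof also needs the connectivities of $A$ and a case analysis of a coset decomposition.

### What is new

The proof below removes the 1-atoms, the preliminary size bound, the atom of $A$ and the reduction to $\langle A\rangle=G$. It uses no induction. The two facts for which the intersection theorems were needed are each proved in a few lines.

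The key step is to **test the minimality of $A$ against the set $A+A$**. This bounds the second layer $(S+A+A)\setminus(S+A)$ from below, whatever subgroup $A$ generates. In [1] that bound comes from $\kappa_2(A)$, which is why a second atom and a reduction are needed there.

Some ingredients are known, although all are proved here. Step 1 is a special case of Hamidoune's intersection argument [10]. The inclusion in Step 2 belongs to the layer method of [7, 8, 9] and also appears in [1]; our direct proof of it is in the spirit of Davenport's transform. The closing observation is related to one in the proof of the Fainting Lemma of [9].

The argument also gives the following bound, with no restriction on $\mu$.

**Theorem 2.** *If a 2-atom containing $0$ has $k$ elements and is not a subgroup, then*

$$\mu\ge \frac{k(k-3)}2 .$$

*For every $k\ge2$, equality occurs for some generating set $S$ of a finite abelian group.*

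Thus $k\le\frac12\bigl(3+\sqrt{8\mu+9}\bigr)$. The standard bound is $k\le\mu+3$, proved in [3, 9] and used recently in [11]. I have not been able to compare Theorem 2 with the treatment of atoms in the monograph [12].

## 2. Proof of Theorem 1

Let $A$ be a 2-atom that contains $0$ and is not a subgroup. Write $k=|A|$ and $A^*=A\setminus\{0\}$, and put

$$T=S+A,\qquad P=T\setminus S,\qquad N=(T+A)\setminus T,\qquad D=G\setminus T .$$

Then $|P|=k+\mu$. We begin with three direct consequences of the definition.

If $B\subsetneq A$ and $|B|\ge2$, then $B$ is admissible and smaller than $A$. Hence $f(B)>f(A)$, that is,

$$|T\setminus(S+B)|<|A\setminus B|. \tag{1}$$

If $X\supseteq A$ is finite, then either $X$ is admissible, so that $f(X)\ge f(A)$, or $S+X$ omits at most one point of $D$. Hence

$$|(S+X)\setminus T|\ge\min\bigl(|X\setminus A|,\ |D|-1\bigr). \tag{2}$$

Finally,

$$|D|\ge k. \tag{3}$$

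This is clear if $G$ is infinite. If $G$ is finite, note that $S-D$ is disjoint from $-A$. So $-D$ is admissible and $f(-D)\le|G|-k-|D|=f(A)$, and (3) follows from the minimality of $|A|$.

**Step 1. For every $g\ne0$ we have $|A\cap(A+g)|\le1$.**

Suppose that $B=A\cap(A+g)$ satisfies $2\le|B|<k$, and put $X=A\cup(A+g)$. Both $T$ and $T+g$ contain $S+B$, so (1) gives

$$|(S+X)\setminus T|=|(T+g)\setminus T|\le|T|-|S+B|<|A\setminus B|=|X\setminus A|.$$

This contradicts (2), because $|X\setminus A|\le k-2<|D|-1$ by (3). Thus $|A\cap(A+g)|\ge2$ forces $A+g=A$.

If $A+g=A$ for some $g\neq0$, then for each $a\in A$ the set $A\cap(A+a)$ contains both $a$ and $a+g$, so $A+a=A$. The finite set $A$ would then be a subgroup. This proves Step 1.

By Step 1 and inclusion–exclusion, for $Y\subseteq A$ and any set $Z$ with at least $j$ elements,

$$|Z\pm Y|\ge j|Y|-\binom j2. \tag{4}$$

**Step 2. We have $N-A^*\subseteq P$.**

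Let $x\in N$ and $B=\{b\in A: x-b\notin T\}$. By the definition of $N$, we have $0\in B$ and $B\ne A$. The points $x-a$ with $a\in A\setminus B$ lie in $T$. None lies in $S+B$, since $x-a=s+b$ would give $x-b=s+a\in T$. Thus

$$x-(A\setminus B)\subseteq T\setminus(S+B).$$

By (1), this is impossible if $|B|\ge2$. So $B=\{0\}$, and the inclusion reads $x-A^*\subseteq P$.

**Step 3. Comparison with $A+A$.**

Now assume the hypotheses of Theorem 1, and suppose that $k\ge3$. By (4), $|A+A|\ge3k-3\ge k+3$. Taking $X=A+A$ in (2) gives

$$|N|\ge\min(3,\ |D|-1). \tag{5}$$

In particular $|N|\ge2$, by (3). Step 2 and (4) now give

$$2k-3\le|N-A^*|\le|P|=k+\mu\le k.$$

Hence $k=3$, $\mu=0$ and $|P|=3$. Since $|S|\ne|G|-6$, we have $|D|\ne3$. So $|D|\ge4$ by (3), and $|N|\ge3$ by (5).

Write $A=\{0,a,b\}$. Step 2 forces $N-a=P=N-b$. Therefore $P+H=P$ for $H=\langle a-b\rangle$, and in particular $H$ is finite. Since $P$ is disjoint from $S$, it is also disjoint from $S+H$, so

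$$|T+H|=|S+H|+3 .$$

But (1) with $B=\{a,b\}$ says that $T=S+\{a,b\}$. Hence $T+H=S+H+a$ has exactly $|S+H|$ elements. This contradiction proves Theorem 1. ∎

## 3. Further consequences

### Proof of Theorem 2

Statements (1)–(4) and Steps 1 and 2 used no assumption on $\mu$ or $|S|$. By (4), $|A+A|\ge2k-1$, so (2) and (3) give $|N|\ge k-1$. By Step 2 and (4) with $j=k-1$,

$$k+\mu=|P|\ge|N-A^*|\ge(k-1)^2-\binom{k-1}2=\binom k2 .$$

This is the required inequality.

For sharpness we use the complement of a sumset, a device that appears in [8, Section 1.1]. Let $E=\{e_1,\dots,e_k\}$ be the standard basis of $G=(\mathbb Z/5\mathbb Z)^k$, and put

$$S=G\setminus\bigl(-(E+E)\bigr).$$

Then $0\in S$ and $|S|=|G|-\binom{k+1}2>|G|/2$, so $S$ generates $G$.

Each $g\neq0$ has at most $k$ representations $g=u-v$ with $u,v\in E+E$. Indeed, the coordinates of $u-v$ lie in $\{-2,\dots,2\}$, so we may compute in $\mathbb Z^k$. Let $g^+$ and $g^-$ be the positive and negative parts of $g$. Then $u=g^++w$ and $v=g^-+w$ for a nonnegative integer vector $w$. The coordinate sum of $w$ is determined by $g$ and equals $0$ or $1$. This leaves at most $k$ choices for $w$.

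For admissible $X$, put

$$Y=-\bigl(G\setminus(S+X)\bigr)=\{y: X+y\subseteq E+E\}.$$

Then $|Y|\ge2$ and $f(X)=|G|-|X|-|Y|$. For distinct $x,x'\in X$, each $y\in Y$ gives a different representation $x-x'=(x+y)-(x'+y)$. Hence $|Y|\le k$, and symmetrically $|X|\le k$.

The set $X=E$ is admissible and attains both bounds, since in that case $Y\supseteq E$. Thus $\kappa_2(S)=|G|-2k$, and every admissible minimizer has exactly $k$ elements. So $E-e_1$ is a 2-atom containing $0$. It is not a subgroup, since it contains $e_2-e_1$ but not $2(e_2-e_1)$. Finally,

$$\mu=\binom{k+1}2-2k=\frac{k(k-3)}2. \qquad ∎$$

### The excluded case

For $k=3$ this example has $\mu=0$ and $|S|=|G|-6$. So the exception in Theorem 1 is necessary, as was known from [7]. The proof also shows that every exception has the same form.

**Corollary 3.** *Suppose that $\mu\le0$, and that $A\ni0$ is a 2-atom with $|A|\ge3$ that is not a subgroup. Then $|A|=3$ and $G\setminus S=x-(A+A)$ for some $x\in G$.*

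*Proof.* Step 3 uses the hypothesis $|S|\ne|G|-6$ only to obtain $|N|\ge3$. Without it, the same argument gives $|A|=|P|=3$ and $|N|=2$. Then $|D|=3$ by (3) and (5), so $|G\setminus S|=6$. Choose $x\in D\setminus N$. Since $x\notin S+A+A$, we have $x-(A+A)\subseteq G\setminus S$. Equality holds because $|A+A|\ge6$ by (4). ∎
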